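\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\sloppy

\title{Nearly maximal solutions and sets of finite entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In response to a question of Ivrii and Nicolau, we characterize the deficiency
measures of nearly maximal solutions of $\Delta u=f(u)$, for all convex
nondecreasing $f\ge0$ of Keller--Osserman growth and all bounded $C^2$ domains
in $\mathbb R^n$. For $\Delta u=u_+^p$, $p>3$, in the disc, no condition of
Beurling--Carleson type describes these measures.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Keller \cite{Ke} and Osserman \cite{Os} provides a
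largest solution to the equation
\begin{equation}\label{eq}
\Delta u=f(u)
\end{equation}
whenever $f$ grows fast enough. Throughout the paper
$\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded domain with $C^2$ boundary
$\Gamma$, and $f\colon\mathbb R\to[0,\infty)$ is a convex nondecreasing
function such that
\begin{equation}\label{KO}
\int^\infty\frac{dT}{\sqrt{F(T)}}<\infty,\qquad\text{where}\quad
F(T)=\int_0^Tf .
\end{equation}
Then one solution $U$ of \eqref{eq} in $\Omega$ dominates all the others, and
$U$ tends to $+\infty$ at $\Gamma$. The basic examples are $f(T)=e^{2T}$ and
$f(T)=T_+^p$, $p>1$. An account of the boundary theory of such equations can
be found in \cite{MV}.

The solutions that lie just below $U$ turned out to be connected with function
theory in the unit disc $\mathbb D$. For every solution $u$, the difference
$U-u$ is nonnegative and subharmonic. One calls $u$ \emph{nearly maximal} if
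this difference has a harmonic majorant. The least such majorant is the
Poisson integral $P\mu$ of a measure $\mu$ on $\Gamma$, the \emph{deficiency
measure} of $u$. (All measures on $\Gamma$ are assumed finite and positive.) In
the disc, near maximality means that the integrals of $U-u$ over the circles
$|z|=r$ are bounded, and $\mu$ is the weak limit of $U-u$ on these circles. The
problem is to decide which measures occur.

The known answers are stated in terms of the following sets. A \emph{gauge} is
a concave nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. A
closed subset of $\mathbb T=\partial\mathbb D$ of zero length is an
\emph{$\omega$-Beurling--Carleson set} if its complementary arcs $J$ satisfy
$\sum\omega(|J|)<\infty$. A gauge equal to $r\log(1/r)$ for small $r$ gives the
classical Carleson sets, or sets of finite entropy. For $\omega(r)=r^\alpha$
one speaks of $\alpha$-Beurling--Carleson sets. O.~Ivrii \cite{Iv} proved that
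the deficiency measures of the Liouville equation $\Delta u=e^{2u}$ in
$\mathbb D$ are precisely the measures concentrated on countable unions of
Carleson sets. He used this to describe the inner factors of those derivatives
of inner functions which belong to the Nevanlinna class.

For $\Delta u=u_+^p$ in $\mathbb D$ the picture was incomplete. O.~Ivrii and
A.~Nicolau \cite[Theorem~1.3]{IN} showed that $U$ is the only nearly maximal
solution if $p\le3$. For $p>3$ and
$$
\alpha=\frac{p-3}{p-1}
$$
they proved that every deficiency measure is concentrated on a countable union
of $\alpha$-Beurling--Carleson sets. In the other direction, every measure
concentrated on a countable union of $\beta$-Beurling--Carleson sets, with
$\beta<\alpha$, is a deficiency measure. They asked whether their necessary
condition is also sufficient, and left the question undecided.

We show that it is not, and we find the exact condition for every $f$ and
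$\Omega$ as above. Define, for $h,\xi>0$,
$$
\psi(h)=\inf\Big\{T\ge0\colon\int_T^\infty\frac{ds}{\sqrt{2F(s)}}\le h\Big\},
\qquad
\varphi(\xi)=\int_0^\infty\min\Big(1,\frac{\xi}{\sqrt{2F(T)}}\Big)\,dT,
$$
and put $\varphi(\infty)=\infty$. Thus $\psi$ is the one-dimensional blow-up
profile: it solves $\psi''=f(\psi)$ for small $h$, and $\psi(0+)=\infty$. Let
$m$ be the surface measure on $\Gamma$. The \emph{$f$-entropy} of a nonzero
measure $\nu$ is
$$
\Ent_f(\nu)=\int_\Gamma\varphi\big(D\nu(t)\big)\,dm(t),\qquad\text{where}\quad
D\nu(t)=\int_\Gamma\frac{d\nu(x)}{|t-x|^n},
$$
and we set $\Ent_f(0)=0$. A closed set $E\subset\Gamma$ will be called an
\emph{$f$-Carleson set} if there is a measurable function $\eta>0$ on $\Gamma$
such that
\begin{equation}\label{fcar}
\int_\Gamma\psi(\eta(t))\,dm(t)<\infty,\qquad
\sup_{x\in E}\int_\Gamma\frac{\eta(t)}{|t-x|^n}\,dm(t)<\infty .
\end{equation}

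\begin{theorem}\label{main}
For a measure $\mu$ on $\Gamma$ the following are equivalent.

$(i)$ $\mu$ is the deficiency measure of a nearly maximal solution of
\eqref{eq}.

$(ii)$ $\mu$ is a sum of countably many measures of finite $f$-entropy.

$(iii)$ $\mu$ is concentrated on a countable union of $f$-Carleson sets.

$(iv)$ For $\mu$-almost every $x\in\Gamma$,
$$
\int_{\{z\in\Omega\colon P\mu(z)\le U(z)\}}\frac{dz}{|z-x|^n}<\infty .
$$

\noindent The solution in $(i)$ is uniquely determined by $\mu$.
\end{theorem}

The first consequence is an exact threshold for existence.

\begin{corollary}\label{exist}
Equation \eqref{eq} has a nearly maximal solution other than $U$ if and only if
$$
\int^\infty F(T)^{-\frac{n-1}{2n}}\,dT<\infty .
$$
For $f(T)=T_+^p$ this means that $p>(n+1)/(n-1)$.
\end{corollary}

Part (a) of the next corollary extends Ivrii's theorem to all dimensions. In
part (b), $S_\mu$ is the singular inner function with singular measure $\mu$.

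\begin{corollary}\label{examples}
{\rm(a)} The deficiency measures of $\Delta u=e^{2u}$ in $\Omega$ are exactly
the measures concentrated on countable unions of closed sets $E\subset\Gamma$
with $\log\dist(\cdot,E)\in L^1(m)$.

{\rm(b)} A measure $\mu$ is a deficiency measure of $\Delta u=u_+^p$ in
$\mathbb D$ if and only if it is singular and $S_\mu$ is a product of at most
countably many singular inner functions with derivatives in the Hardy space
$H^{2/(p+1)}$.
\end{corollary}

Finally, the question from \cite{IN} has a negative answer, and changing the
gauge does not help.

\begin{theorem}\label{nogauge}
Consider $\Delta u=u_+^p$ in $\mathbb D$, with $p>3$ and $\alpha=(p-3)/(p-1)$.
Some measure supported by an $\alpha$-Beurling--Carleson set is not a
deficiency measure. Moreover, there is no gauge $\omega$ for which the
deficiency measures are exactly the measures concentrated on countable unions
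of $\omega$-Beurling--Carleson sets.
\end{theorem}

One reduction in the proof is adapted from a paper on a different subject. A.~Baranov,
Yu.~Belov, A.~Borichev and K.~Fedorovskiy \cite{BBBF} proved that the model
space generated by $S_\mu$ contains a bounded univalent function exactly when
$\mu$ charges a Carleson set. Their first proof rests on the observation
\cite[Lemma~2.2]{BBBF} that the entropy becomes negligible in comparison with
the mass once finitely many complementary arcs are discarded. In this regime
they apply a lemma whose constants do not depend on the measure. In our
argument the weighted Riesz mass of a Green potential replaces the entropy, and
a compact part of $\Omega$ replaces the discarded arcs (Lemma~\ref{small}). Our
lemma with uniform constants, Lemma~\ref{key}, differs from theirs. It is a
stopping time construction which keeps a sum of Poisson kernels bounded, as
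P.~Jones \cite{Jo} did by means of exponential weights. The integral in $(iv)$
has the form of the test for minimal thinness due to Beurling and Dahlberg
\cite{Be,Da}. A related thickness property appears in \cite[Section~3]{IN}.

\section{Preliminary observations}

The letters $c,C$ denote positive constants that depend only on $\Omega$ and
$f$, and $\asymp$ is a two-sided estimate with such constants. Let
$\delta(z)=\dist(z,\Gamma)$. Fix $r_0>0$ so small that $\delta$ has bounded
continuous second derivatives in the collar $\{\delta<r_0\}$ and each point of
the collar has a unique nearest point on $\Gamma$. We write $t_h$ for the point
of the collar with nearest point $t$ and with $\delta(t_h)=h$. For $r_0$ small
we have $dz\asymp dm(t)\,dh$, and $|t_h-x|\asymp h+|t-x|$ for $x\in\Gamma$.

We need some standard facts of potential theory (see \cite[Chapter~4]{AG},
\cite[Chapters~5 and~6]{CZ} and \cite[Chapter~1]{MV}). The Poisson kernel,
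normalized by $Pm=1$, and the Green function satisfy
\begin{equation}\label{kernels}
P(z,x)\asymp\frac{\delta(z)}{|z-x|^n},\qquad
G(z,w)\le C\min\Big(\frac{\delta(z)}{|z-w|^{n-1}},
\frac{\delta(z)\delta(w)}{|z-w|^n}\Big).
\end{equation}
The nonnegative harmonic functions are the Poisson integrals of measures, and
$P\lambda\le P\mu$ implies $\lambda\le\mu$. A \emph{potential} is a nonnegative
superharmonic function with no positive harmonic minorant. The potentials are
the functions $G\tau$ with $\tau\ge0$ and $\int\delta\,d\tau<\infty$. A
subharmonic function lying below a potential is nonpositive. A sum of countably
many potentials is a potential unless it is identically infinite. Every
potential $R$ satisfies
\begin{equation}\label{trace}
\int_\Gamma R(t_h)\,dm(t)\to0,\qquad h\to0 .
\end{equation}
If $u$ is nearly maximal with deficiency measure $\mu$, the Riesz decomposition
reads
\begin{equation}\label{riesz}
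U-u=P\mu-Gg,\qquad g=f(U)-f(u)\ge0,\qquad \int_\Omega g\,\delta\,dz<\infty .
\end{equation}

The function $\varphi$ is increasing and unbounded, and
$\varphi(b\xi)\le b\varphi(\xi)$ for $b\ge1$. Moreover,
\begin{equation}\label{leg}
\min\big(\psi(h),h\xi\big)\le\varphi(\xi)\le\psi(h)+h\xi,\qquad h,\xi>0 .
\end{equation}
For the upper bound, split the integral defining $\varphi$ at $\psi(h)$. For
the lower bound, write $\varphi(\xi)=T+\xi\int_T^\infty(2F)^{-1/2}$ with
$2F(T)=\xi^2$. Either the last integral exceeds $h$, or $\psi(h)\le T$.

It is convenient to have a symmetric model of the Poisson kernel. For $k\ge0$
and $t,x\in\Gamma$ put
$$
h_k=2^{-k},\qquad Q_k(t,x)=\frac{h_k}{(h_k+|t-x|)^n}.
$$
Then $P(t_h,x)\asymp Q_k(t,x)$ when $h\asymp h_k$. We write
$Q_k\mu(t)=\int Q_k(t,x)\,d\mu(x)$ and $Q_k\mathbf 1_A=Q_k(m|_A)$. With
$C_1=3^n$ we have
\begin{equation}\label{harn}
Q_{k-1}\le2Q_k,\qquad Q_j(t,x)\le C_1Q_j(t',x)\quad
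\text{if } |t-t'|\le2h_k \text{ and } j\le k .
\end{equation}
A ball of radius $r\le1$ centered on $\Gamma$ has $m$-measure comparable to
$r^{n-1}$. Hence $Q_km\le C$, and for some $c_0\in(0,1)$ and all $r>0$,
\begin{equation}\label{mass}
\int_{|x-t|\le h_k}Q_k(t,x)\,dm(x)\ge c_0,\qquad
\int_{|x-t|\ge r}Q_k(t,x)\,dm(x)\le C\frac{h_k}{r}.
\end{equation}
Finally,
\begin{equation}\label{conv}
\int_\Gamma Q_k(x,t)Q_k(t,y)\,dm(t)\le CQ_k(x,y),
\end{equation}
because for each $t$ one of the two factors is at most $2^nQ_k(x,y)$.

The following lemma is the main tool of the paper.

\begin{lemma}\label{key}
There are constants $c_1,C_2>0$, depending only on $\Gamma$, with the following
property. Let $\mu$ be a measure on $\Gamma$, let $k_0\ge1$, and let
$(\Lambda_k)_{k\ge k_0-1}$ be a nondecreasing sequence of nonnegative numbers
tending to infinity. Put
$$
L_k=\{t\in\Gamma\colon Q_k\mu(t)\le\Lambda_k\},\qquad k\ge k_0 .
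$$
Then there exist closed sets $A_k$, contained in the closed
$h_k$-neighborhoods of the sets $L_k$, and a measurable integer-valued function
$\kappa\ge k_0$, defined $m$-almost everywhere, such that the function
$Y=\sum_{k\ge k_0}Q_k\mathbf 1_{A_k}$ and the set $E=\{Y\le c_1\}$ have these
properties.
\begin{enumerate}
\item[(a)] $Y\le C_2$ everywhere on $\Gamma$, and $E$ is closed.
\item[(b)] If $t\in L_k$, then $\kappa(t)\le k$.
\item[(c)] For every $x\in E$ we have $|t-x|>2h_{\kappa(t)}$ and
$\displaystyle\int_\Gamma\frac{h_{\kappa(t)}}{|t-x|^n}\,dm(t)\le C_2$.
\item[(d)] $\displaystyle\int_\Gamma\Lambda_{\kappa(t)-1}\,dm(t)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $Y_{k_0-1}=0$. Given $Y_{k-1}$, put
$$
Z_k=L_k\cap\{Y_{k-1}\le1\},\qquad
A_k=\{t\in\Gamma\colon\dist(t,Z_k)\le h_k\},
$$
$$
d_k=Q_k\mathbf 1_{A_k},\qquad Y_k=Y_{k-1}+d_k .
$$
The functions $Y_k$ are continuous and increase to $Y$. So $E$ is closed,
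whatever $c_1$ is. We take $c_1=c_0/(2C_1)$. By \eqref{harn},
\begin{equation}\label{Yharn}
Y_k(t)\le C_1Y_k(t')\qquad\text{if } |t-t'|\le2h_k .
\end{equation}

\medskip\noindent
\textbf{Proof of (a).} Fix $x$ with $Y(x)>C_1$, and let $l$ be the first index
with $Y_l(x)>C_1$. Since $d_l\le C$, we have $Y_l(x)\le C_1+C$. By
\eqref{Yharn}, $Y_l(t)>1$ whenever $|t-x|\le2h_l$. For $k>l$ the set $Z_k$
contains no such point $t$, and so $\dist(x,A_k)\ge h_l$. Now \eqref{mass}
gives $d_k(x)\le Ch_k/h_l$. Summing over $k>l$ proves (a).

\medskip\noindent
\textbf{Proof of (b).} We claim that
\begin{equation}\label{hit}
t\in L_k\quad\Longrightarrow\quad Y_k(t)\ge c_0 .
\end{equation}
Indeed, either $Y_{k-1}(t)>1$, or $t\in Z_k$ and then $d_k(t)\ge c_0$ by
\eqref{mass}. The integrals $\int Q_k\mu\,dm$ are bounded. By Fatou's lemma,
$\liminf_kQ_k\mu(t)<\infty$ for $m$-almost every $t$, so almost every $t$ lies
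in some $L_k$. For such $t$ and $0<b<c_0$, let $k(t,b)$ be the first index $k$
with $Y_k(t)>b$. It is nondecreasing in $b$. We define
$$
\kappa(t)=k(t,3c_0/4),
$$
and (b) follows from \eqref{hit}.

The two remaining assertions are obtained by averaging over the threshold $b$.
The set of $b$ with $k(t,b)=k$ has length at most $d_k(t)$. Therefore, by
\eqref{conv}, every measure $\lambda$ on $\Gamma$ satisfies
\begin{equation}\label{aver}
\int_\Gamma\int_0^{c_0}Q_{k(t,b)}\lambda(t)\,db\,dm(t)
\le\sum_k\int_\Gamma d_k\,Q_k\lambda\,dm
\le C\sum_k\int_\Gamma d_k\,d\lambda\le C\lambda(\Gamma),
\end{equation}
where the last inequality is (a).

\medskip\noindent
\textbf{Proof of (c).} Let $x\in E$, $c_0/2<b\le3c_0/4$ and $k=k(t,b)$. Then
$|t-x|>2h_k$, since otherwise \eqref{Yharn} would give
$Y_k(t)\le C_1c_1=c_0/2$. The choice $b=3c_0/4$ yields the first assertion.
Since $k\le\kappa(t)$, we also get
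$$
\frac{h_{\kappa(t)}}{|t-x|^n}\le\frac{h_k}{|t-x|^n}\le2^nQ_k(t,x).
$$
Integrate over these $b$ and over $t$, and apply \eqref{aver} to the unit mass
at $x$.

\medskip\noindent
\textbf{Proof of (d).} Let $3c_0/4<b<c_0$ and $k=k(t,b)$, so that
$k\ge\kappa(t)$. If $k>k_0$, then $t\notin L_{k-1}$ by \eqref{hit}, and hence
$\Lambda_{k-1}<Q_{k-1}\mu(t)\le2Q_k\mu(t)$. In all cases
$$
\Lambda_{\kappa(t)-1}\le\Lambda_{k-1}\le\Lambda_{k_0-1}+2Q_k\mu(t).
$$
Integrate over these $b$ and over $t$, and apply \eqref{aver} to $\mu$.
\end{proof}

For the rest of the paper we put
$$
a=\min_\Omega U-1,\qquad W=U-a\ge1,\qquad
q(T)=\frac{f(T)-f(a)}{T-a}\quad(T>a).
$$
The function $q$ is nonnegative and nondecreasing. Estimates like the first one
in the next lemma are well known (see \cite{BM}). We give the proof because no
regularity of growth is assumed for $f$.

\begin{lemma}\label{profile}
There are constants $A\ge2$ and $r_1\in(0,r_0)$ such that
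\begin{equation}\label{two}
\psi(A\delta)\le U\le\psi(\delta/2)+C\qquad\text{in }\{\delta<r_1\}.
\end{equation}
Moreover, $\int_0^rq(\psi(h))\,h\,dh=\infty$ for all small $r>0$.
\end{lemma}

\begin{proof}
Convexity and \eqref{KO} force $f(T)/T\to\infty$. Since $F(T)\le Tf(T)$, it
follows that $\sqrt{2F}/f\to0$. Choose $T_1>0$ such that $F(T_1)>0$ and
$|\Delta\delta(z)|\sqrt{2F(T)}\le f(T)$ for all $z$ in the collar and all
$T\ge T_1$. Let $r_*$ be defined by $\psi(r_*)=T_1$. On $(0,r_*]$ we have
$\psi'=-\sqrt{2F(\psi)}$ and $\psi''=f(\psi)$. So, at the points of the collar
where its argument lies in $(0,r_*)$, the function
$y=\psi(\lambda(\delta\pm\varepsilon))$ satisfies
$$
(\lambda^2-\lambda)f(y)\le\Delta y\le(\lambda^2+\lambda)f(y).
$$
It is a subsolution of \eqref{eq} if $\lambda\ge2$ and a supersolution if
$\lambda=1/2$.

Take $A\ge2$ so large that $r_1=r_*/A$ is less than $r_0$ and $U\ge T_1$ in
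$\{\delta\le r_1\}$. In $\{\delta<r_1-\varepsilon\}$ the subsolution
$\psi(A(\delta+\varepsilon))$ is bounded, and it equals $T_1$ on the inner
boundary. By the comparison principle it does not exceed $U$. In
$\{\varepsilon<\delta<r_1\}$ the supersolution
$\psi((\delta-\varepsilon)/2)+\max_{\{\delta=r_1\}}U$ dominates $U$ on the
boundary, and hence inside. Letting $\varepsilon\to0$ we get \eqref{two}.

Suppose that the integral in the statement converges. Choose $r$ so small that
it is at most $1/2$. Since $\psi''=f(a)+q(\psi)(\psi-a)$ and $\psi$ decreases,
for $0<h<r$ we obtain
$$
\psi(h)=\psi(r)+(r-h)|\psi'(r)|+\int_h^r(s-h)\psi''(s)\,ds
\le\mathrm{const}+\tfrac12\big(\psi(h)-a\big).
$$
Thus $\psi$ is bounded, which is false.
\end{proof}

All the assertions of Theorem~\ref{main} will be linked through the condition
\begin{equation}\label{M}
\min(W,P\mu)\le R\quad\text{in }\Omega\text{ for some potential }R .
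\tag{M}
\end{equation}
Our last lemma is the counterpart of \cite[Lemma~2.2]{BBBF}. It replaces the
potential by a boundary measure that is as small as we wish in comparison with
$\mu$.

\begin{lemma}\label{small}
Let $\mu$ satisfy \eqref{M}. For every $\varepsilon>0$ there are a measure
$\sigma$ on $\Gamma$ with $\sigma(\Gamma)\le C\varepsilon$ and an integer $k_0$
such that
$$
\min\big(\psi(h_k/4),Q_k\mu\big)\le Q_k\sigma\quad\text{on }\Gamma,
\qquad k\ge k_0 .
$$
\end{lemma}

\begin{proof}
Write $R=G\tau$ and $\tau=\tau_1+\tau_2$, where $\tau_1$ has compact support in
$\Omega$, while $\tau_2$ is carried by the collar and
$\int\delta\,d\tau_2<\varepsilon$. For $w$ in the collar let $w^*$ be the
nearest point of $\Gamma$. Let $\sigma_0$ be the image of $\delta\,d\tau_2$
under $w\mapsto w^*$.

Fix $t\in\Gamma$ and a large $k$. Put $h=h_k/(8A)$ and $z=t_h$, and let $B$ be
the ball of radius $h/2$ centered at $z$. We claim that
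\begin{equation}\label{green}
\frac1{|B|}\int_BG(\zeta,w)\,d\zeta\le C\delta(w)P(z,w^*).
\end{equation}
Note that $|z-w^*|\le2|z-w|+h$. If $|z-w|\ge3h/4$, then $|\zeta-w|\ge|z-w|/3$
on $B$ and $|z-w^*|\le4|z-w|$, so \eqref{green} follows from the second bound
for $G$ in \eqref{kernels}. If $|z-w|<3h/4$, then $\delta(w)\ge h/4$ and
$|z-w^*|\le3h$, so $\delta(w)P(z,w^*)\ge ch^{2-n}$. The left-hand side is at
most $Ch^{2-n}$ by the first bound for $G$. This proves the claim.

By \eqref{kernels}, $G\tau_1\le\varepsilon$ near $\Gamma$. Hence, for large
$k$, the mean of $R$ over $B$ is at most
$$
\varepsilon+CP\sigma_0(z)\le CQ_k(\varepsilon m+\sigma_0)(t).
$$
On $B$ we have $P\mu\ge cQ_k\mu(t)$ by Harnack's inequality. Also
$\delta\le2h$ on $B$, so \eqref{two} gives
$W\ge\psi(h_k/4)-a\ge\frac12\psi(h_k/4)$ there when $k$ is large. Averaging
\eqref{M} over $B$ proves the lemma with $\sigma=C(\varepsilon m+\sigma_0)$.
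\end{proof}

\section{Proof of the main result}

We prove the chain of implications
$$
(i)\Rightarrow\eqref{M}\Rightarrow(iv)\Rightarrow(iii)\Rightarrow(ii)
\Rightarrow\eqref{M}\Rightarrow(i).
$$
Put $X=\{z\in\Omega\colon P\mu(z)\le U(z)\}$.

\medskip\noindent
\textbf{Step 1: $(i)\Rightarrow\eqref{M}$.} Let $u$ be nearly maximal with
deficiency measure $\mu$, let $v=U-u$, and let $g$ be as in \eqref{riesz}. Set
$$
w=\min(W,v)=U-\max(u,a),\qquad R_0=Gg+f(a)\,G1,\qquad R=w+R_0 .
$$
Here $R_0$ is a continuous potential and $w\ge0$. Since $P\mu=v+Gg$, we have
$\min(W,P\mu)\le R$. We will show that $R$ is a potential.

First, $R$ is superharmonic. In the open set $\{u<a\}$ we have $R=W+R_0$ and
$\Delta R=f(u)-f(a)\le0$. At a point where $u\ge a$, the function $R$ touches
from below the superharmonic function $v+R_0=P\mu+f(a)G1$. So the super-mean
value inequality holds at such points as well.

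Next, $U-w$ lies in $[a,U]$ and is at least $u$. By monotonicity and convexity
of $f$,
$$
g\ge f(U)-f(U-w)\ge q(U)\,w .
$$
Together with \eqref{riesz} and \eqref{two}, this gives, for small $r$,
$$
\int_0^rq(\psi(Ah))\,h\,\Big(\int_\Gamma w(t_h)\,dm(t)\Big)\,dh<\infty .
$$
By Lemma~\ref{profile}, the inner integral tends to zero along a sequence
$h\to0$. By \eqref{trace} for $R_0$, so does $\int_\Gamma R(t_h)\,dm(t)$. On
the other hand, $\int_\Gamma P\lambda(t_h)\,dm(t)\ge c\lambda(\Gamma)$ for
every measure $\lambda$. Hence $R$ has no positive harmonic minorant.

\medskip\noindent
\textbf{Step 2: $\eqref{M}\Rightarrow(iv)$.} By \eqref{two}, there is a
constant $C_3\ge1$ such that, for all large $k$,
\begin{equation}\label{light}
t_h\in X,\quad h_k/2<h\le h_k\quad\Longrightarrow\quad
Q_k\mu(t)\le C_3\psi(h_k/4).
\end{equation}
Given $\varepsilon>0$, take $\sigma$ and $k_0$ from Lemma~\ref{small}. Increase
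$k_0$ so that $h_{k_0}<r_1$ and \eqref{light} holds for $k\ge k_0$. Apply
Lemma~\ref{key} with $\Lambda_k=C_3\psi(h_k/4)$.

On $L_k$ we have
$Q_k\mu\le C_3\min(\psi(h_k/4),Q_k\mu)\le C_3Q_k\sigma$. By \eqref{harn},
$Q_k\mu\le CQ_k\sigma$ on $A_k$. The symmetry of $Q_k$ and property (a) now
give
$$
\int_\Gamma Y\,d\mu=\sum_k\int_{A_k}Q_k\mu\,dm
\le C\sum_k\int_{A_k}Q_k\sigma\,dm=C\int_\Gamma Y\,d\sigma\le C\varepsilon .
$$
Therefore $\mu(\Gamma\setminus E)\le C\varepsilon$, with $C$ independent of
$\varepsilon$.

By \eqref{light} and (b), a point $t_h\in X$ with $h\le h_{k_0}$ satisfies
$h\le h_{\kappa(t)}$. So, for $x\in E$, property (c) yields
$$
\int_{X\cap\{\delta\le h_{k_0}\}}\frac{dz}{|z-x|^n}
\le C\int_\Gamma\frac{h_{\kappa(t)}}{|t-x|^n}\,dm(t)<\infty .
$$
The integral over the rest of $X$ is clearly finite. As $\varepsilon$ is
arbitrary, $(iv)$ follows.

\medskip\noindent
\textbf{Step 3: $(iv)\Rightarrow(iii)$.} For every $k_0$ with $2h_{k_0}<r_1$
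apply Lemma~\ref{key} with $\Lambda_k=c_2\psi(2Ah_k)$, where $c_2>0$ is a small
constant. Denote the resulting set by $E(k_0)$. By (c) and (d), it is an
$f$-Carleson set with the function $\eta=4Ah_\kappa$, and
\begin{equation}\label{etadist}
\eta(t)\le2A\dist(t,E(k_0)).
\end{equation}

If $t\in A_k$ and $h_k\le h\le2h_k$, then \eqref{harn} and \eqref{two} show
that
$$
P\mu(t_h)\le CQ_k\mu(t)\le CC_1c_2\psi(2Ah_k)\le\psi(Ah)\le U(t_h),
$$
provided $c_2$ is small enough. So $t_h\in X$. For these $h$ we also have
$Q_k(t,x)\le Ch_k|t_h-x|^{-n}$. Integrating over $t\in A_k$ and over $h$, and
summing over $k$, we obtain
$$
Y(x)\le C\int_{X\cap\{\delta\le2h_{k_0}\}}\frac{dz}{|z-x|^n}.
$$
If the integral in $(iv)$ converges at $x$, the right-hand side tends to zero
as $k_0\to\infty$. Hence $x\in E(k_0)$ for large $k_0$. Thus $\mu$ is
concentrated on the union of the sets $E(k_0)$.

\medskip\noindent
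\textbf{Step 4: $(iii)\Rightarrow(ii)$.} The measure $\mu$ is a countable sum
of measures each of which is supported by an $f$-Carleson set. If $\nu$ is
supported by such a set, then \eqref{leg} and \eqref{fcar} give
$$
\Ent_f(\nu)\le\int_\Gamma\psi(\eta)\,dm
+\int_\Gamma\int_\Gamma\frac{\eta(t)}{|t-x|^n}\,dm(t)\,d\nu(x)<\infty .
$$

\medskip\noindent
\textbf{Step 5: $(ii)\Rightarrow\eqref{M}$.} Let $\nu\ne0$ have finite
$f$-entropy. Then $D\nu<\infty$ almost everywhere. The ball of radius $r$
centered at $t$ has $\nu$-measure at most $r^nD\nu(t)$, so $\nu$ is singular
with respect to $m$.

Let $z=t_h$ with $h<r_1$, and let $y\in\Gamma$, $|y-t|\le h$. Then
$|y-x|\le h+|t-x|$ for all $x\in\Gamma$, whence $P\nu(z)\le ChD\nu(y)$. By
\eqref{leg},
$$
\min\big(\psi(h/2),P\nu(z)\big)\le\varphi\big(2P\nu(z)/h\big)
\le C\varphi(D\nu(y)).
$$
The set of these points $y$ has harmonic measure at least $c$ at $z$. Using
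\eqref{two} and the boundedness of $W$ away from $\Gamma$, we conclude that
$$
\min(W,P\nu)\le H_\nu:=C\,P\big[(1+\varphi(D\nu))\,m\big]
\quad\text{in }\Omega .
$$
The function $\min(H_\nu,P\nu)$ is superharmonic. It is a potential, since the
boundary measures of $H_\nu$ and $P\nu$ are mutually singular.

Now let $\mu=\sum_j\nu_j$ with $\Ent_f(\nu_j)<\infty$. Then
$$
\min(W,P\mu)\le\sum_j\min(W,P\nu_j)\le\sum_j\min(H_{\nu_j},P\nu_j).
$$
The last sum does not exceed $P\mu$, and so it is a potential.

\medskip\noindent
\textbf{Step 6: $\eqref{M}\Rightarrow(i)$ and uniqueness.} We use the usual
construction by exhaustion, as in \cite{Iv}. Let $\Omega_j$ be smooth domains
with compact closures in $\Omega$ which increase to $\Omega$. The function
$U-P\mu$ is a subsolution of \eqref{eq} lying below $U$. Hence there is a
solution $u_j$ in $\Omega_j$ with boundary values $U-P\mu$, and
$U-P\mu\le u_j\le U$. By interior estimates, a subsequence converges locally
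uniformly to a solution $u$ in $\Omega$.

Consider the open set $O=\{P\mu>W\}$. On $\overline O\cap\Omega$ we have
$W\le R$ by \eqref{M}. The function $y_j=u_j-a+P\mu$ is subharmonic in
$\Omega_j$. It equals $W$ on $\partial\Omega_j$, and it is at most
$W+P\mu=2W$ on $\Omega_j\cap\partial O$. By the maximum principle, $y_j\le2R$
in $O\cap\Omega_j$. Consequently,
$$
P\mu-(U-u_j)=y_j-W\le2R\quad\text{in }O\cap\Omega_j .
$$
Outside $O$ the left-hand side is at most $P\mu$, and there $P\mu\le R$ by
\eqref{M}. In the limit,
$$
P\mu-2R\le U-u\le P\mu\quad\text{in }\Omega .
$$
So $u$ is nearly maximal. If $H$ is the least harmonic majorant of $U-u$, then
$0\le P\mu-H\le2R$, which forces $H=P\mu$.

Finally, let $u'$ be another solution with deficiency measure $\mu$. Since $f$
is nondecreasing, $(u-u')_+$ is subharmonic. By \eqref{riesz} it lies below the
potential $Gg$, so it vanishes. By symmetry, $u=u'$. \qed

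\section{Proofs of the corollaries and of Theorem~\ref{nogauge}}

\begin{proof}[Proof of Corollary~\ref{exist}]
A nearly maximal solution other than $U$ has a nonzero deficiency measure. If
such a solution exists, there is a nonempty $f$-Carleson set, and by Step~4 the
unit mass at any of its points has finite $f$-entropy. Conversely, a unit mass
of finite $f$-entropy is a deficiency measure. By Fubini's theorem, the
$f$-entropy of the unit mass at $x$ equals
$$
\int_0^\infty\int_\Gamma\min\Big(1,\frac{\rho(T)^n}{|t-x|^n}\Big)\,dm(t)\,dT,
\qquad\rho(T)=(2F(T))^{-1/(2n)} .
$$
The inner integral is bounded, and for large $T$ it is comparable to
$\rho(T)^{n-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{examples}]
(a) Here $\psi(h)=\log(1/\sin h)$ for $h\le\pi/2$, and
$\varphi(\xi)\le C\log(2+\xi)$. If $\nu$ is supported by $E$, then
$D\nu\le\nu(\Gamma)\dist(\cdot,E)^{-n}$. Thus the stated condition implies
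$(ii)$. Conversely, a deficiency measure is concentrated on the nonempty sets
$E(k_0)$ from Step~3. For these sets, \eqref{fcar} and \eqref{etadist} show
that $\log\dist(\cdot,E(k_0))$ is integrable.

(b) Here $\varphi(\xi)$ is a constant multiple of $\xi^{s}$, where $s=2/(p+1)$.
Measures of finite $f$-entropy are singular by Step~5. For a singular measure
$\nu$, the theorem of Ahern and Clark \cite{AC} says that $S_\nu'\in H^s$ if
and only if $D\nu\in L^s(\mathbb T)$. So the assertion is the equivalence of
$(i)$ and $(ii)$.
\end{proof}

From now on $f(T)=T_+^p$ with $p>(n+1)/(n-1)$. We put
$$
s=\frac2{p+1},\qquad\theta=1-s=\frac{p-1}{p+1},\qquad
\alpha=n-1-\frac2{p-1},
$$
so that $\alpha\theta=n-1-ns$. For $n=2$ this is the same $\alpha$ as before.
The next lemma sharpens the sufficient condition of \cite[Theorem~1.3]{IN};
compare also \cite[Theorem~5.1]{IN}.

\begin{lemma}\label{cover}
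Suppose that a closed set $E\subset\Gamma$ can be covered by $N_j$ balls of
radius $2^{-j}$, $j\ge0$, and that
$$
\sum_j\big(N_j2^{-j\alpha}\big)^\theta<\infty .
$$
Then every measure on $E$ is a deficiency measure.
\end{lemma}

\begin{proof}
Let $\nu$ be a measure on $E$, and let $b_j(t)$ be the $\nu$-measure of the
ball of radius $2^{-j}$ centered at $t$. Then
$D\nu\le\nu(\Gamma)+C\sum_j2^{jn}b_j$. The function $b_j$ vanishes outside a
set of measure at most $CN_j2^{-j(n-1)}$, and
$\int b_j\,dm\le C2^{-j(n-1)}\nu(\Gamma)$. By H\"older's inequality,
$\int b_j^s\,dm\le C2^{-j(n-1)}N_j^\theta\nu(\Gamma)^s$. Since $s<1$, it
follows that
$$
\int_\Gamma(D\nu)^s\,dm
\le C\nu(\Gamma)^s\Big(1+\sum_j2^{-j(n-1-ns)}N_j^\theta\Big)<\infty .
\qedhere
$$
\end{proof}

Now let $\Omega=\mathbb D$. Take a sequence $(\ell_k)$ with $\ell_0=1$ and
$\rho_1\le\ell_{k+1}/\ell_k\le\rho_2$, where $0<\rho_1\le\rho_2<1/2$. Start
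with a closed arc of length $1$. From each arc of generation $k$ remove a
middle gap, leaving two closed arcs of length $\ell_{k+1}$. Let $E$ be the
resulting Cantor set, and let $\mu$ be the measure on $E$ which gives mass
$2^{-k}$ to each arc of generation $k$. Put $e_k=2^k\ell_k^\alpha$.

\begin{lemma}\label{cantor}
{\rm(a)} $\mu$ is a deficiency measure if and only if
$\sum_ke_k^\theta<\infty$.

{\rm(b)} Let $\omega$ be a gauge. If $\sum_k2^k\omega(\ell_k)<\infty$, then $E$
is an $\omega$-Beurling--Carleson set. Otherwise $\mu$ vanishes on every
$\omega$-Beurling--Carleson set.
\end{lemma}

\begin{proof}
(a) If $\ell_{k+1}\le2^{-j}<\ell_k$, we may take $N_j=2^{k+1}$, and then
$N_j2^{-j\alpha}\le2e_k$. A bounded number of indices $j$ correspond to each
$k$. So sufficiency follows from Lemma~\ref{cover}.

Conversely, if $\mu$ is a deficiency measure, then some nonzero $\nu\le\mu$
satisfies $\int(D\nu)^s\,dm<\infty$. Let $I$ be an arc of generation $k$. Its
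middle gap has length at least $(1-2\rho_2)\ell_k$, and
$D\nu\ge\nu(I)\ell_k^{-2}$ on this gap. Since $\nu(I)\le2^{-k}$, we have
$\nu(I)^s\ge2^{k\theta}\nu(I)$. The gaps are disjoint and $1-2s=\alpha\theta$,
so
$$
\int_{\mathbb T}(D\nu)^s\,dm
\ge(1-2\rho_2)\,\nu(\mathbb T)\sum_k2^{k\theta}\ell_k^{1-2s}
=(1-2\rho_2)\,\nu(\mathbb T)\sum_ke_k^\theta .
$$

(b) The first assertion is clear. Suppose that $\mu(E')>0$ for an
$\omega$-Beurling--Carleson set $E'$. A gauge is countably subadditive, so
closed subsets of $E'$ are again $\omega$-Beurling--Carleson sets. Hence we may
assume that $E'\subset E$. Let $n_k$ be the number of arcs of generation $k$
that meet $E'$. Then $2^{-k}n_k\to\mu(E')$, and therefore
$2^{-k}(n_{k+1}-n_k)\to\mu(E')$.

Exactly $n_{k+1}-n_k$ arcs $I$ of generation $k$ have points of $E'$ in both
children. The middle gap of such an $I$ lies in a complementary arc $J$ of
$E'$, and $\omega(|J|)\ge(1-2\rho_2)\omega(\ell_k)$ by concavity. The arc $J$
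determines $I$, which is the smallest arc of the construction containing $J$.
Thus $\sum_k(n_{k+1}-n_k)\omega(\ell_k)<\infty$, and so
$\sum_k2^k\omega(\ell_k)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nogauge}]
First take
$$
\ell_k=\big(2^{-k}(k+1)^{-1/\theta}\big)^{1/\alpha}.
$$
The ratios $\ell_{k+1}/\ell_k$ are bounded below and do not exceed
$2^{-1/\alpha}<1/2$. We have $e_k=(k+1)^{-1/\theta}$, so that
$\sum e_k<\infty$ and $\sum e_k^\theta=\infty$. By Lemma~\ref{cantor}, $E$ is
an $\alpha$-Beurling--Carleson set and $\mu$ is not a deficiency measure. The
same example rules out every gauge with $\omega(r)=O(r^\alpha)$ as $r\to0$.

Now let $\limsup_{r\to0}\omega(r)r^{-\alpha}=\infty$. We construct a deficiency
measure which vanishes on all $\omega$-Beurling--Carleson sets. Put
$\rho_1=4^{-1/\alpha}$ and fix $\rho_2\in(2^{-1/\alpha},1/2)$. A step with
ratio $\ell_{k+1}/\ell_k=\rho_1$ divides $e_k$ by $2$. A step with ratio
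$\rho_2$ multiplies it by $\gamma=2\rho_2^\alpha\in(1,2)$.

We choose the steps in consecutive blocks, starting from $e_0=1$. The $j$th
block, $j\ge1$, consists of $i\ge2$ steps with ratio $\rho_1$, followed by
steps with ratio $\rho_2$ until $e_k\ge2^{-j}$ for the first time. It ends with
$2^{-j}\le e_k<\gamma2^{-j}$. Whatever $i$ is, the sum of $e_k^\theta$ over the
block is $O(2^{-j\theta})$, because it consists of two geometric progressions.
Hence $\sum e_k^\theta<\infty$, and $\mu$ is a deficiency measure.

It remains to choose $i$ in each block. Let $\ell(i)$ be the length reached at
the end of the $j$th block. Increasing $i$ by one adds a bounded number of
steps. So $\ell(i)\to0$ as $i\to\infty$, and the ratios $\ell(i+1)/\ell(i)$
are bounded below. Since $\omega$ is nondecreasing, the numbers
$\omega(\ell(i))\ell(i)^{-\alpha}$ are unbounded. Take $i$ for which this
number is at least $2^j$. Then
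$2^k\omega(\ell_k)=e_k\,\omega(\ell_k)\ell_k^{-\alpha}\ge1$ at the end of every
block. By Lemma~\ref{cantor}(b), $\mu$ vanishes on every
$\omega$-Beurling--Carleson set.
\end{proof}

\section{Final remarks}

Every nearly maximal solution $u\ne U$ is unbounded from below. Indeed, in the
notation of Step~1, $U-u=w+(a-u)_+$, and $w$ lies below a potential. If $u$
were bounded from below, $\mu$ would have a bounded density. But $\mu$ is
singular by $(ii)$ and Step~5, so it would vanish. For this reason the
classification of the positive solutions of $\Delta u=u^p$ by their fine
traces, completed by M.~Marcus \cite{Ma}, does not cover the solutions studied
here. Still, the exponent $(n+1)/(n-1)$ in Corollary~\ref{exist} is the one at
which isolated boundary singularities of positive solutions become removable
\cite{GV}.

The convexity of $f$ is essential in Step~1, and the smoothness of $\Gamma$
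enters through \eqref{kernels} and \eqref{two}. We do not know whether the
equivalence of $(i)$ and \eqref{M} holds for all nondecreasing $f\ge0$
satisfying \eqref{KO}, nor what replaces $(iv)$ in Lipschitz domains.

\end{document}
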